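# The Detomi–Lucchini conjecture and the distribution of covering numbers of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covering number $\sigma(G)$ is the least number of proper subgroups whose union is $G$. We prove the conjecture of Detomi and Lucchini that every nonabelian $\sigma$-elementary group is primitive and monolithic. We then show that the number of covering numbers up to $x$ is $\pi(x)+\pi(\sqrt x)+\pi(\sqrt{2x})+O_\varepsilon(x^{1/3+\varepsilon})$. In particular, almost all integers are not covering numbers, as conjectured by Garonzi, Kappe and Swartz.

## 1. Introduction

By a theorem of B. H. Neumann, every integer that is the covering number of a group is the covering number of a finite group. Groups are therefore finite unless stated otherwise.

Put $\sigma(G)=\infty$ for cyclic $G$. Then $\sigma(G)\le\sigma(G/N)$, with equality if $N\le\Phi(G)$. A noncyclic group $G$ is *$\sigma$-elementary* if $\sigma(G)<\sigma(G/N)$ whenever $1\ne N\trianglelefteq G$. Every covering number is attained by such a group. A group is *monolithic* if it has a unique minimal normal subgroup. Throughout, $p$ and $r$ denote primes, and $\pi$ is the prime counting function.

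### Previous results

Cohn [C] and Tomkinson [T] showed that the covering numbers of solvable groups are exactly the integers $q+1$ with $q$ a prime power. Detomi and Lucchini [DL] conjectured that every nonabelian $\sigma$-elementary group is primitive and monolithic. Garonzi, Kappe and Swartz [GKS] proved the following.

* The Detomi–Lucchini conjecture holds when $\sigma(G)\le129$ (Theorem 4.5). From this they determined all covering numbers up to $129$ (Theorem 1.1).
* Primitive monolithic groups with nonabelian socle and cyclic quotient over the socle have $O(x^{5/6})$ covering numbers up to $x$ (Theorem 1.4).

They conjectured that infinitely many integers are not covering numbers (Conjecture 1.3), and that the covering numbers have density zero (Conjecture 1.5). Later work, such as [E] and [AlG], treats particular groups and families. To my knowledge, all three conjectures have remained open.

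### New results

**Theorem A.** *Every nonabelian $\sigma$-elementary group is primitive and monolithic.*

**Theorem B.** *Let $\mathcal E(x)$ be the number of integers up to $x$ that are covering numbers of groups. For every $\varepsilon>0$,*
$$\mathcal E(x)=\pi(x)+\pi(\sqrt x)+\pi(\sqrt{2x})+O_\varepsilon(x^{1/3+\varepsilon}).$$
*More precisely, apart from the groups $\mathrm{PSL}_2(p)$ and $\mathrm{PGL}_2(p)$, there are $O_\varepsilon(x^{1/3+\varepsilon})$ isomorphism classes of nonsolvable $\sigma$-elementary groups $G$ with $\sigma(G)\le x$.*

Thus $\mathcal E(x)\sim x/\log x$, and all three conjectures hold. The exponent $1/3$ in the formula cannot be lowered, because of the covering numbers $p^3+1$. The groups in [GKS, Theorem 1.4] are $\sigma$-elementary, so the bound $O(x^{5/6})$ there becomes the asymptotic $2\sqrt{2x}/\log x$.

Theorem A also extends the explicit classification. This settles the case $133$, raised in [GKS, §7].

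**Corollary C.** *The integers from $130$ to $143$ that are not covering numbers are $130$, $131$, $133$, $134$, $135$, $139$, $142$ and $143$.*

The proofs use the classification of finite simple groups through the results quoted below. Only Corollary C relies on the computer calculations of [GKS] and [E].

## 2. Preliminaries

For a nonabelian simple group $T$, let $m(T)\ge5$ be the least index of a proper subgroup. We use the following known facts.

**(F1)** An abelian $\sigma$-elementary group is $C_p\times C_p$. A nonabelian one, $G$, has $\Phi(G)=Z(G)=1$ and at most one abelian minimal normal subgroup $V$. If $V$ exists, then $\sigma(G)<2|V|$. See [DL, Proposition 10, Corollary 14] and [C, Theorem 4].

**(F2)** A noncyclic solvable group has covering number $|W|+1$ for one of its chief factors $W$ [T].

**(F3)** We have $m(T)^2\le|T|$ and $|\mathrm{Out}\,T|=O(\log m(T))$ [GKS, Lemmas 3.1 and 3.5]. Also $|\mathrm{Out}\,T|\le\frac23m(T)$ [HT, Lemma 4]. Hence every prime divisor of $|\mathrm{Aut}\,T|$ is at most $m(T)$.

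**(F4)** Every automorphism of a nonsolvable group fixes a nonidentity element [R].

**(F5)** If $B\le\mathrm{GL}_n(p)$ and $O_p(B)=1$, then $|B/B'|<p^n$ [AG, Theorem 3]. Applied to normal subgroups, this shows that abelian chief factors of irreducible subgroups of $\mathrm{GL}_n(p)$ have order less than $p^n$.

**(F6)** A primitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has order less than $3^n$ [M1].

**(F7)** For $p\ge11$, both $\mathrm{PSL}_2(p)$ and $\mathrm{PGL}_2(p)$ have covering number $p(p+1)/2+1$ [BFS].

Our main tool transfers a cover from a subgroup to the whole group. It abstracts the product-type covers of wreath products used in [GM].

**Lemma 1.** *Let $S$ have index $k$ in $Y$, and let $\mathcal U$ be a set of proper subgroups of $S$. There are at most*
$$2^{k-1}-1+\sum_{U\in\mathcal U}|S:U|^{k-1}$$
*proper subgroups of $Y$ that together contain every $y$ such that either $\langle y\rangle$ is intransitive on the cosets of $S$, or $y^k\in\bigcup\mathcal U$. In particular:*

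(a) *if $S$ is a union of $c$ proper subgroups of index at most $w$, then $\sigma(Y)<(c+1)w^{k-1}$;*

(b) *if $S$ has a noncyclic quotient $B$, then $\sigma(Y)<|B|^k$.*

*Proof.* In a transitive action, the stabiliser of a nonempty proper subset is a proper subgroup. An intransitive $y$ stabilises one of the $2^{k-1}-1$ proper sets of cosets of $S$ that contain the coset $S$.

Suppose $y$ is transitive and $y^k\in U\in\mathcal U$. Then $y$ stabilises $\{U,Uy,\dots,Uy^{k-1}\}$. This set contains $U$ and has exactly one member inside each coset of $S$. There are $|S:U|^{k-1}$ such sets of cosets of $U$, and all are proper.

Part (a) follows since $w\ge2$. For (b), cover $B$ by its nontrivial cyclic subgroups. ∎

## 3. Proof of Theorem A

Let $G$ be $\sigma$-elementary, and fix a cover $\mathcal C$ by $\sigma(G)$ maximal subgroups. For a minimal normal subgroup $N$, let $\mathcal C_N$ consist of the members not containing $N$. This set is nonempty, since $\sigma(G/N)>\sigma(G)$.

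Let $\Omega_N$ be the set of elements lying in no member of $\mathcal C\setminus\mathcal C_N$. It is a union of cosets of $N$. By minimality of $\mathcal C$, it cannot be covered by fewer than $|\mathcal C_N|$ proper subgroups, and in particular it is nonempty. Each $M\in\mathcal C_N$ contains a proportion $1/|G:M|$ of every coset of $N$. Therefore
$$|\mathcal C_N|\ge\min_{M\in\mathcal C_N}|G:M|.\tag{1}$$
If $N$ is abelian, this gives $|\mathcal C_N|\ge|N|$.

Now let $N=T_1\times\dots\times T_k\cong T^k$ be nonabelian, and put $m=m(T)$. For $M\in\mathcal C_N$, let $P=M\cap N$, with projections $P_i\le T_i$. These are permuted transitively by $M$, so there are two cases.

* *Product type.* Every $P_i$ is proper. Since $M$ normalises $\prod P_i$, maximality gives $P=\prod P_i$.
* *Diagonal type.* Every $P_i=T_i$. By Scott's lemma, $P$ is a product of full diagonal subgroups $P_\beta\cong T$. Here $\beta$ runs over the blocks of a $G$-invariant partition of the factors, and $|\beta|\ge2$.

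In both cases $|G:M|=|N:P|\ge m^k$, by (F3). Hence
$$\sigma(G)\ge|\mathcal C_N|\ge m^k.\tag{2}$$

The strategy of deducing the conjecture from an inequality with a factor $2$ comes from [DL] and [GKS, Remark 4.3].

**Proposition 2.** *For nonabelian $N$ as above:*

(i) *every member of $\mathcal C_N$ contains $C_G(N)$;*

(ii) *$\mathcal C_N$ covers a coset $gN$ with $g$ transitive on the factors, and the image of $N_G(T_1)$ in $\mathrm{Out}\,T_1$ is cyclic;*

(iii) *$\sigma(G)<2|\mathcal C_N|$.*

*Proof.* Part (i) uses arguments from [DL]. By (F4), the centralisers of the nonidentity elements of $N$ cover $G$, so $\sigma(G)<|N|$.

Suppose a maximal subgroup $M$ complements $N$. Then $\sigma(M)=\sigma(G/N)>|\mathcal C|$, so intersecting $\mathcal C$ with $M$ shows that $M\in\mathcal C$. The same holds for all $|N|$ conjugates of $M$, a contradiction. Thus every $M\in\mathcal C_N$ has $M\cap N\neq1$, and so $M=N_G(M\cap N)\ge C_G(N)$.

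We may now regard the members of $\mathcal C_N$ as subgroups of $X=G/C_G(N)$. Identify $N$ with its image in $X$, and put $Y=X/N$. By (2),
$$\sigma(Y)>m^k.\tag{3}$$
Let $Y_1$ be the stabiliser of $T_1$ in $Y$, let $R$ be the kernel of $Y_1\to\mathrm{Out}\,T_1$, and put $e=|Y_1:R|\le\frac23m$. Since $Y\le\mathrm{Out}\,N$, it acts faithfully on the set $\Lambda$ of the $ek$ right cosets of $R$. Call an element of $G$, $X$ or $Y$ *long* if it acts on $\Lambda$ as a single cycle.

**Step 1: $\Omega_N$ contains a long element.**

An element $z\in Y$ is long exactly when it is transitive on the factors and $\langle z^k\rangle R=Y_1$. Apply Lemma 1 to the proper subgroups of $Y_1$ of the form $\langle b\rangle R$. There are at most $e$ of them, each of index at most $e$. So the elements that are not long are covered by at most
$$\eta:=2^{k-1}-1+e^k<\left(\tfrac15+\tfrac23\right)m^k<|\mathcal C_N|\tag{4}$$
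proper subgroups. Hence $\Omega_N$ contains a long element $g$, which proves (ii).

Let $y$ be the image of $g$ in $Y$, and put
$$D=Y'R,\qquad h=|Y:D|,\qquad c=|D:R|.$$
Then $hc=ek$, and $Y/D$ is generated by the image of any long element.

**Step 2: every prime divisor of $c$ exceeds $m$.**

If $k=1$, then $R=1$ and $Y$ is cyclic, so $c=1$. Suppose $k\ge2$ and a prime $r\le m$ divides $c$. For each long $z\in yD$, define
$$f_z:\Lambda\to\mathbb Z/hr\mathbb Z,\qquad f_z(Rz^i)=i.$$
Let $Y(f_z)$ be the subgroup of those $v\in Y$ for which $f_z(\lambda v)-f_z(\lambda)$ is independent of $\lambda$. It contains $z$. It is proper, since otherwise this constant would define an epimorphism $Y\to\mathbb Z/hr\mathbb Z$ trivial on $Y'R=D$.

We count the functions $f_z$. Their reduction modulo $h$ does not depend on $z$, because $z\in yD$.

Let $bR$ generate $Y_1/R$. The permutation $\tau:Rv\mapsto Rbv$ has $k$ cycles, each of length $e$. It commutes with the full cycle $z$, so it is a power of $z$. Hence $f_z(\tau\lambda)=f_z(\lambda)+j$ for a constant $j$ with $ej=0$. Since $j$ is prescribed modulo $h$, it has at most $\gcd(r,e)$ possible values.

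The function $f_z$ is determined by $j$ and one value on each cycle of $\tau$, and $f_z(R)=0$. So the number of these functions is at most
$$r^{k-1}\gcd(r,e)\le\max(m^{k-1},e^k)\le\tfrac49m^k.$$
Every long element generates the same cyclic group as some element of $yD$. Thus the subgroups $Y(f_z)$ cover all long elements, and
$$\sigma(Y)\le\eta+\tfrac49m^k\le\left(\tfrac2{25}+\tfrac49+\tfrac49\right)m^k<m^k.$$
This contradicts (3).

**Step 3: each long element determines a complement.**

By Step 2 and (F3), $c$ is coprime to $|\mathrm{Aut}\,T|$, hence to $e$ and to $|N|$. So $D\cap Y_1=R$. Let $\widetilde D$ be the preimage of $D$ in $X$. Since $D$ is normal, we obtain:

$(*)$ All $\widetilde D$-orbits on the factors have length $c$, and an element of $\widetilde D$ normalising $T_i$ induces an inner automorphism on $T_i$.

Let $a\in X$ be long, with image $z\in Y$. The subgroup $\langle z^h\rangle\le D$ has order $c$ and meets every conjugate of $R$ trivially. It is therefore regular on each $D$-orbit of factors. The subgroup $S_a$ of order $c$ in $\langle a^h\rangle$ maps isomorphically onto $\langle z^h\rangle$. Put
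$$\Delta_a=C_N(S_a),\qquad L_a=C_{\widetilde D}(\Delta_a).$$

Use $S_a$ to identify the factors within each $D$-orbit. Then $S_a$ acts by pure coordinate permutations, and $\Delta_a\cong T^{k/c}$ consists of the tuples that are constant on each orbit. Consequently $L_a$ consists of the elements of $\widetilde D$ that act by pure coordinate permutations.

If $v\in\widetilde D$ maps $T_i$ to $T_j$, then by $(*)$ it does so by the chosen identification followed by an inner automorphism. Hence
$$\widetilde D=N\rtimes L_a.$$
Also $S_a\le L_a$, and $a$ normalises $L_a$.

**Step 4: if $M\in\mathcal C_N$ contains a long element $a$, then $L_a\le M$.**

It suffices to show that $L_a$ normalises $P=M\cap N$. We know that $S_a$ does. In product type, this forces the $P_i$ to be equal along each $D$-orbit, and the claim follows.

In diagonal type, fix a block $\beta$. Suppose $i,j\in\beta$ lie in the same $D$-orbit. The element of $S_a$ taking $i$ to $j$ normalises $P_\beta\cong T$. Its order is coprime to $|\mathrm{Aut}\,T|$, so it centralises $P_\beta$. Thus every element of $P_\beta$ has equal $i$th and $j$th coordinates.

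Given $l\in L_a$, choose $s\in S_a$ such that $ls^{-1}$ fixes a point of $\beta$. Then $ls^{-1}$ is a pure coordinate permutation preserving $\beta$ and every $D$-orbit. So it centralises $P_\beta$, and $P_\beta^{\,l}=P_\beta^{\,s}\le P$.

**Step 5: $\mathcal C_N$ covers all long elements.**

Let $b\in X$ be long. Replacing it by another generator of $\langle b\rangle$, assume that its image lies in $yD$. Since $L_b$ maps onto $D$, some $a\in bL_b$ has image $y$.

The group $L_b$ is normal in $\langle b\rangle L_b\cap\widetilde D$, with index dividing $|N|$. That intersection contains $S_a$, whose order is coprime to $|N|$. Hence $S_a\le L_b$, and so $\Delta_b\le\Delta_a$. These two groups have the same order, so $\Delta_a=\Delta_b$ and $L_a=L_b$.

As $a$ lies in the image of $gN$, some $M\in\mathcal C_N$ contains $a$. By Step 4, $M$ contains $aL_a=bL_b$, and hence $b$.

Together with (4), this gives $\sigma(G)\le|\mathcal C_N|+\eta<2|\mathcal C_N|$. ∎

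*Proof of Theorem A.* Every minimal normal subgroup $N$ satisfies $|\mathcal C_N|>\sigma(G)/2$. For abelian $N$ this follows from (F1) and (1), and otherwise from Proposition 2(iii).

Suppose $N\ne N'$ are minimal normal subgroups. By (F1) we may take $N$ nonabelian. Since $N'\le C_G(N)$, Proposition 2(i) shows that $\mathcal C_N$ and $\mathcal C_{N'}$ are disjoint. This is impossible, so $G$ is monolithic. As $\Phi(G)=1$, some maximal subgroup does not contain the socle, and it is core-free. ∎

## 4. Counting subgroups of wreath products

A large covering number forces cohomology to be small. The case $k=1$ of the next lemma is essentially in [DL].

**Lemma 3.** *Let $S$ have index $k$ in $J$, let $w\ge2$, and suppose $\sigma(J)\ge2w^k$. Let $W$ be an irreducible $\mathbb F_rS$-module with $|W|\le w$. If $W$ is nontrivial, then $H^1(S,W)=0$. If $W$ is trivial, then $|H^1(S,W)|\le r$.*

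*Proof.* Suppose $W$ is nontrivial. A nonzero cohomology class gives an affine action of $S$ on $W$ with no global fixed point. An element $s$ fixes a point of this action if $s-1$ is invertible on $W$. Otherwise it fixes a nonzero vector in the linear action. So $S$ is a union of at most $2w-1$ proper subgroups of index at most $w$.

If $W$ is trivial and $|H^1(S,W)|>r$, then $S$ maps onto $C_r\times C_r$, and the same conclusion holds. In both cases Lemma 1(a) gives a contradiction. ∎

Let $K\le\mathrm{Sym}(k)$ be transitive. Call $H\le A\wr K$ *full* if $H$ maps onto $K$ and the stabiliser $H_1$ of the first coordinate projects onto $A$ in that coordinate. By the standard embedding theorem, a group acting transitively on a system of blocks is a full subgroup of $A\wr K$. Here $K$ is the group induced on the blocks, and $A$ is the group induced on one block by its stabiliser. The same applies to direct summands and direct factors.

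**Proposition 4.** *Suppose $A$ has chief length $L$ and its abelian chief factors have order at most $w$, where $w\ge2$. Let $z\ge\max(k,w,\log_2|A|)$. Then the full subgroups $H\le A\wr K$ with $\sigma(H)\ge2w^k$ form at most $\exp(O(L\log^2z))$ conjugacy classes. The implied constant is absolute.*

*Proof.* We use induction on $L$, the case $L=0$ being trivial. Let $W$ be a minimal normal subgroup of $A$, and put $N=W^k$. The image $\bar H$ of $H$ in $(A/W)\wr K$ satisfies the same hypotheses. Fix $\bar H$, and let $\widetilde H$ be its preimage in $A\wr K$. It suffices to show that the groups $H$ with image $\bar H$ form $\exp(O(\log^2z))$ classes.

*Case 1: $W$ is an elementary abelian $r$-group.*

Suppose a maximal subgroup $M$ of $H$ does not contain $H\cap N$. Then $W_0=(H\cap N)/(M\cap N)$ is an irreducible $H$-module of order at most $w^k$. The action on the cosets of $M$ is a transitive affine action on $W_0$, so $H^1(H,W_0)\ne0$.

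Apply Lemma 3 with $S=J=H$ and $w^k$ in place of $w$. It shows that $W_0$ is trivial, and that $M$ is the unique normal subgroup of index $r$ in $H$. Hence $M\cap N\le\Phi(H)$ and $H/(M\cap N)\cong\bar H\times C_r$. If there is no such $M$, then $H\cap N\le\Phi(H)$.

Thus $H\to\bar H$ factors through an epimorphism $H\to Q$ with kernel in $\Phi(H)$, where $Q$ is $\bar H$ or $\bar H\times C_r$.

Fix $Q$, and form the fibre product over $Q$ of all the corresponding groups $H$. In it, choose a subgroup $J$ minimal subject to mapping onto $Q$. The kernel of $J\to Q$ lies in $\Phi(J)$, so $\sigma(J)=\sigma(Q)\ge2w^k$. Also $J$ projects onto every $H$, since the kernel of $H\to Q$ lies in $\Phi(H)$.

Every such $H$ is therefore the image of a lift $J\to\widetilde H$ of one fixed map $J\to\bar H$. Up to $N$-conjugacy, these lifts are parametrised by $H^1(J,N)$. By Shapiro's lemma this group is $H^1(J_1,W)$, where $J_1$ is the preimage of $\bar H_1$. Fullness makes $W$ irreducible for $J_1$, so Lemma 3 bounds its order by $w$. There are at most $2w$ classes in all.

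*Case 2: $W$ is nonabelian.*

This case follows the standard analysis of supplements in [AS]. Write $N=S_1\times\dots\times S_l$, with $S_i\cong S$ simple. Then $l\le z^2$, $|\mathrm{Out}\,S|=O(z)$ and $\log_2|\bar H|\le2z^2$. By fullness, $H$ is transitive on the factors and $N_H(S_1)$ induces all inner automorphisms of $S_1$. So $P=H\cap N$ is trivial or subdirect in $N$.

Suppose $P$ is subdirect. It is a product of full diagonal subgroups, so $N_N(P)=P$ and $H=N_{\widetilde H}(P)$. Let $\Gamma$ be the set of isomorphisms $S\to S_i$, for $1\le i\le l$, taken modulo inner automorphisms. The group $\bar H\times\mathrm{Out}\,S$ is transitive on $\Gamma$, and $|\Gamma|=O(z^3)$.

The isomorphisms between factors given by the diagonals of $P$ define an invariant equivalence relation on $\Gamma$. This relation determines $P$ up to $N$-conjugacy. A transitive group of degree $n$ has at most $n^{\log_2n}$ invariant partitions, since an overgroup of a point stabiliser is generated by that stabiliser and at most $\log_2n$ of its cosets. This gives the required bound.

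Suppose $P=1$, so that $H$ is the image of a section $\bar H\to\widetilde H$. Let $F$ be the stabiliser of $S_1$ in $\bar H$, and let $B$ be the kernel of $F\to\mathrm{Out}\,S_1$. Neither depends on $H$. The section gives a map $\phi:F\to\mathrm{Aut}\,S_1$ with $\phi(B)=\mathrm{Inn}\,S_1$.

The restriction $\phi|_B$ determines $\phi$, because $\mathrm{Inn}\,S_1$ has trivial centraliser in $\mathrm{Aut}\,S_1$. The group $B$ has at most $\log_2|B|$ normal subgroups with quotient $S$. So, up to conjugation by $S_1$, there are $O(z^3)$ choices for $\phi$.

Finally, $\phi$ determines the section up to $N$-conjugacy. Choose $v_i\in\bar H$ taking $S_1$ to $S_i$, with $v_1=1$. Given two sections with the same $\phi$, conjugate one by an element of $S_2\times\dots\times S_l$ so that both induce the same map $S_1\to S_i$ at each $v_i$. They then induce the same action of $\bar H$ on $N$. Since $Z(N)=1$, they coincide. ∎

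**Corollary 5.** *For $k\ge2$, the transitive groups $K\le\mathrm{Sym}(k)$ with $\sigma(K)>3^k$ form $\exp(O(\log^3k))$ conjugacy classes.*

*Proof.* Take an unrefinable chain $K=K_0>K_1>\dots>K_s$ ending at a point stabiliser, so that $s\le\log_2k$. Put $n_i=|K_{i-1}:K_i|$ and $k_i=|K:K_i|$. Let $A_i$ be the primitive group induced by $K_{i-1}$ on the $n_i$ cosets of $K_i$.

If $A_i$ is noncyclic, Lemma 1(b) gives $|A_i|^{k_{i-1}}>3^k$, so $|A_i|>3^{n_i}$. By (F6), $A_i$ is then alternating or symmetric, and $n_i\ge7$. Otherwise $A_i$ has prime order. Thus there are at most $3k$ choices for $A_i$. Each has chief length at most $2$ and abelian chief factors of order at most $n_i$.

Let $K^{(i)}$ be the group induced by $K$ on the cosets of $K_i$. It is a full subgroup of $A_i\wr K^{(i-1)}$, and $\sigma(K^{(i)})>3^k\ge2n_i^{k_{i-1}}$. Apply Proposition 4 at each of the $s$ steps, with $z=k^2$. ∎

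## 5. Counting linear groups

In this section $v=p^n$, and $o(1)$ is uniform as $v\to\infty$. A *semisimple* group means a central product of quasisimple groups, possibly trivial.

**Lemma 6.** *Let $n\ge2$. There are $n^{O(1)}$ simple groups $S$ with a quasisimple cover in $\mathrm{GL}_n(p)$. If $Q$ is the universal cover of such an $S$, then $|\mathrm{Out}\,S|$ and $|Z(Q)|$ are $n^{O(1)}$, and $Q$ has $\exp(O(\sqrt n))$ irreducible $\overline{\mathbb F}_p$-representations of degree at most $n$.*

*Proof.* We use standard facts from [KL, Chapter 5], and may ignore finitely many $S$. If $S=\mathrm{Alt}(t)$ with $t\ge9$, then $t\le n+2$, and $Q$ has $\exp(O(\sqrt t))$ conjugacy classes.

Let $S$ be of Lie type over $\mathbb F_q$, with untwisted rank $\ell$. If $p\nmid q$, the Landazuri–Seitz bounds give $q^\ell\le n^{O(1)}$. Hence $|Q|\le\exp(O(\log^2n))$.

If $q=p^f$, comparing Sylow $p$-subgroups gives $f\ell\le n^2$. By Steinberg's theorems, each irreducible module is a twisted tensor product of $f$ modules with $p$-restricted highest weights. It is thus specified by $f\ell$ coefficients.

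A restricted module with a coefficient $a$ has dimension at least $a+1$. If it has $s$ nonzero coefficients, the Weyl orbit of its highest weight has size at least $2^{s/2}$, because at least half of the corresponding nodes are pairwise nonadjacent. So in degree at most $n$, at most $2\log_2n$ coefficients are nonzero, and each is less than $n$. This leaves $\exp(O(\log^2n))$ modules.

The other assertions follow from these bounds on the parameters and the known orders of outer automorphism groups and Schur multipliers. ∎

**Lemma 7.** *The irreducible groups $H\le\mathrm{GL}_n(p)$ having a semisimple normal subgroup $E$ with $H/E$ cyclic form $v^{o(1)}$ conjugacy classes.*

*Proof.* Let $\psi$ be an irreducible constituent of the natural representation over $\overline{\mathbb F}_p$. All constituents are Galois conjugate. So $\psi$ is faithful, and the linear group $\psi(H)$ determines $H$ up to conjugacy.

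Write $H=E\langle h\rangle$. Let $\widetilde E$ be the universal central extension of $E$, and let $\alpha$ be the automorphism induced by $h$. An irreducible constituent $\rho$ of $\psi|_E$ is a tensor product over the quasisimple direct factors of $\widetilde E$. It is nontrivial on at most $\log_2n$ of them. By Clifford's theorem and faithfulness, every $\alpha$-orbit of factors contains one of these. So there are at most $\log_2n$ orbits.

Each orbit has length $t\le\log_2|H|\le(\log_2v)^2$. In suitable coordinates, $\alpha$ acts on the corresponding product $Q^t$ by
$$(x_1,\dots,x_t)\mapsto(x_t^\theta,x_1,\dots,x_{t-1}).$$
Multiplying $h$ by an element of $E$, we may take $\theta$ in a fixed transversal of $\mathrm{Inn}\,Q$ in $\mathrm{Aut}\,Q$. By Lemma 6, the number of triples $(\widetilde E,\alpha,\rho)$ is at most
$$\exp\big(O((\sqrt n+\log\log v)\log 2n)\big)=v^{o(1)}.$$

Fix a triple, and let $\Gamma=\widetilde E\rtimes\langle\gamma\rangle$, where $\gamma$ has infinite order and acts as $\alpha$. Let $s_0$ be the order of $\alpha$ in $\mathrm{Out}\,\widetilde E$, and let $s_1$ be the exponent of $Z(\widetilde E)$. The bounds above give $s:=s_0s_1=v^{o(1)}$.

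Write $\gamma^{s_0}=ab$, where $a\in\widetilde E$ and $b$ centralises $\widetilde E$. Then $[b,\gamma]\in Z(\widetilde E)$, so $b^{s_1}$ is central and $\gamma^s\in\widetilde E\,Z(\Gamma)$. By Schur's lemma $|Z(H)|$ divides $v-1$. Hence $|H/E|$ divides $s(v-1)$.

Now regard $\psi$ as an irreducible representation of $\Gamma$ lying over $\rho$. The representation $\rho$ extends to its inertia group $\widetilde E\rtimes\langle\gamma^j\rangle$. By Clifford theory, $\psi$ is induced from a twist of this extension by a character of $\langle\gamma^j\rangle$. Such characters extend to $\langle\gamma\rangle$. So all possible $\psi$ are twists of one representation $\psi_0$ by characters of $\langle\gamma\rangle$.

Consequently $\psi(H)$ is determined by a cyclic subgroup of the abelian group
$$B=\overline{\mathbb F}_p^{\times}\psi_0(\Gamma)/\psi_0(\widetilde E),$$
and the order of this subgroup divides $s(v-1)$. The scalars give a locally cyclic subgroup of index at most $s$ in $B$. So $B$ has at most $sd/\varphi(d)$ cyclic subgroups of order $d$. By the divisor bound, the sum over $d\mid s(v-1)$ is $v^{o(1)}$. ∎

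**Proposition 8.** *The irreducible groups $H\le\mathrm{GL}_n(p)$ with $\sigma(H)>v$ form $v^{o(1)}$ conjugacy classes.*

*Proof.* Assume $v$ is large. Choose a system of imprimitivity $\mathbb F_p^n=U_1\oplus\dots\oplus U_k$ with $k\ge1$ maximal. Then $H$ is a full subgroup of $A\wr K$, where $A\le\mathrm{GL}(U_1)$ is irreducible and primitive.

Write $u=|U_1|=p^d$, so that $v=u^k$. If $u=2$, then $H$ permutes a basis and is reducible. So $u\ge3$, and $\sigma(K)>3^k$.

*Case 1: $u\le k$.* We have $\log_2|\mathrm{GL}(U_1)|\le(\log_2k)^2$. So there are $\exp(O(\log^4k))$ choices for $A$, each of chief length $O(\log^2k)$. Corollary 5 bounds the choices for $K$.

By (F5), Proposition 4 applies with $w=u-1$, because $2(u-1)^k\le u^k$ when $k\ge u$. The total is $\exp(O(\log^4k))$. Summing over $k\le\log_2v$ gives $v^{o(1)}$.

*Case 2: $u>k$.* We show that Lemma 7 applies. Here $u$ is large, since $v<u^u$. The group $K$ is cyclic, since $|K|\le k!<v$. By Lemma 1(b),
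$$\text{every noncyclic quotient of }A\text{ has order greater than }u.\tag{5}$$

Every normal subgroup of $A$ acts homogeneously on $U_1$, so it has a faithful absolutely irreducible representation of degree at most $d\le\log_2u$. Let $Z$ be a maximal abelian normal subgroup of $A$, and put $C=C_A(Z)$. The algebra generated by $Z$ is a field. Hence $Z$ is cyclic and $|A:C|\le d$.

We claim that the Fitting subgroup $F(C)$ equals $Z$. Otherwise, take a minimal normal subgroup $R/Z$ of $A/Z$ inside $F(C)/Z$. It is elementary abelian, and $Z(R)=Z$ by maximality of $Z$. So $R$ is a $p'$-group of class two, and its faithful absolutely irreducible representations have degree $|R:Z|^{1/2}$. Thus $|R:Z|\le d^2$, and
$$|A/C_A(R)|\le d\,|\mathrm{Aut}(R/Z)|\,|\mathrm{Hom}(R/Z,Z)|\le\exp(O((\log\log u)^2))<u.$$
This quotient contains the noncyclic group $R/Z$, contrary to (5).

The generalised Fitting subgroup of $C$ is therefore $ZE_0$, where $E_0$ is the product of the components of $C$. Hence $C/ZE_0$ embeds in $\mathrm{Out}\,E_0$. There are at most $\log_2d$ components, and by (F3) each has outer automorphism group of order $O(\log^2u)$. So
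$$|A/ZE_0|\le\exp(O((\log\log u)^2))<u.$$
By (5), $A/ZE_0$ is cyclic, and so $A/E_0$ is solvable.

By (F2) and (F5), every solvable quotient of $H$ is cyclic. Hence $H/H'$ is cyclic and $H'$ is perfect. Since $(A/E_0)\wr K$ is solvable, we also have $H'\le E_0^k$.

Each coordinate projection of $H'$ is a perfect normal subgroup of $E_0$, hence a product of components. So $H'$ modulo a central subgroup is a subdirect product of nonabelian simple groups, and therefore a direct product of such groups. Thus $H'$ is semisimple, and Lemma 7 applies. ∎

## 6. Proof of Theorem B

**Lemma 9.** *Let $T$ be a transitive permutation group normalised by $g$. Let $t_j$ be the number of $g$-invariant $T$-orbits on ordered $j$-tuples of distinct points, and suppose $t_2>0$. Then the proportion $\delta$ of fixed-point-free elements in $gT$ is at least $t_2^2/(t_3+2t_2)$.*

*Proof.* Let $f$ count the fixed points of a uniformly random element of $gT$. Orbit counting on a coset gives
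$$\mathbb Ef=1,\qquad \mathbb Ef(f-1)=t_2,\qquad \mathbb Ef(f-1)(f-2)=t_3.$$
The first equality gives $\delta=\mathbb E\max(f-1,0)$. By Cauchy–Schwarz, $t_2^2\le\delta\,\mathbb Ef^2(f-1)=\delta(t_3+2t_2)$. ∎

Let $G$ be nonsolvable and $\sigma$-elementary, with $\sigma(G)\le x$. By Theorem A it is primitive and monolithic. Let $N$ be its socle.

### Abelian socle

Here $G=N\rtimes H$, with $H\le\mathrm{GL}_n(p)$ irreducible and nonsolvable. By (1),
$$p^n\le\sigma(G)<\sigma(H).$$
If $n=2$ and $p\ge11$, then by Dickson's classification $H$ maps onto $\mathrm{Alt}(5)$, $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$. Then (F7) and $\sigma(\mathrm{Alt}(5))=10$ give $\sigma(H)<p^2$, a contradiction.

So, with finitely many exceptions, $n\ge3$. There are $O(x^{1/3})$ prime powers $p^n\le x$ with $n\ge3$. By Proposition 8, they give at most $x^{1/3+o(1)}$ groups.

### Groups with a given nonabelian socle

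Let $N=T^k$ and $m=m(T)$, so that $m^k\le x$ by (2). The group $G$ is determined by the conjugacy class of $Y=G/N$ in $\mathrm{Out}\,T\wr\mathrm{Sym}(k)$. By Proposition 2(ii), $Y$ is conjugate to a full subgroup of $B\wr K$, with $B\le\mathrm{Out}\,T$ cyclic. There are $O(\log x)$ choices for $B$, which settles the case $k=1$.

For $k\ge2$, we have $\sigma(K)\ge\sigma(Y)>m^k$, so Corollary 5 bounds the choices for $K$. Put $w=\max(2,|B|)\le\frac23m$. Then $2w^k\le m^k$, so Proposition 4 applies with $z=O(\log x)$ and $L=O(\log\log x)$.

Each pair $(T,k)$ therefore gives at most $\exp(O((\log\log x)^3))=x^{o(1)}$ groups.

### Counting the socles

First exclude the four families
$$\mathrm{Alt}(n),\qquad\mathrm{PSL}_2(p),\qquad\mathrm{PSL}_2(p^2),\qquad\mathrm{PSL}_3(p).$$
By the known minimal degrees [GMPS, Table 4], every other simple group of Lie type in characteristic $p$ has $m(T)\gg p^3$. Its rank and field exponent are $O(\log m(T))$. Together with the sporadic groups, these give at most $x^{1/3+o(1)}$ pairs $(T,k)$.

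For the four families, we show that $\sigma(G)\gg n^3$ or $\sigma(G)\gg p^3$, as appropriate, unless $(T,k)=(\mathrm{PSL}_2(p),1)$. We may assume that $n$ or $p$ is large. By (2), we may also assume that $k\le2$.

Take the coset $gN$ of Proposition 2(ii). For uniformly random $a\in gN$, the automorphism induced by $a^k$ on $T_1$ is uniform on a coset of $T$ in $\mathrm{Aut}\,T$. If $a$ lies in a subgroup $M\in\mathcal C_N$ of product type, this automorphism normalises $P_1$, and $|G:M|=|T:P_1|^k$. A subgroup of diagonal type has index $|T|$.

Suppose that, in every coset of $T$ in $\mathrm{Aut}\,T$, a proportion at least $\delta$ of the elements normalise no proper subgroup of $T$ of index less than $I$. Then
$$\sigma(G)\ge\delta\min(I^k,|T|).\tag{6}$$

*Alternating groups.* Take $I=\binom n5$. By [DM, Theorem 5.2A], a proper subgroup of smaller index has an orbit whose complement has size between $1$ and $4$. Its normaliser preserves that complement.

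An $n$-cycle preserves no such set. Neither does a permutation with cycle lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. These two types have opposite parity, and each makes up at least $n^{-2}$ of its coset. So (6) gives $\sigma(G)\gg n^3$.

*Linear groups.* Let $\kappa>0$ be a small constant. Take $I=\kappa p^2$ for $\mathrm{PSL}_2(p)$, and $I=\kappa p^3$ for the other two families. By the lists of maximal subgroups [BHR, Tables 8.1–8.4], a proper subgroup of index less than $I$ fixes a projective point or, for $\mathrm{PSL}_3(p)$, a point or a line.

It fixes exactly one such object, since the stabiliser of two has index at least $I$. So its normaliser fixes that object too. A duality of the plane fixes no point or line, and an element of $\mathrm{PGL}_3(p)$ fixes a line if and only if it fixes a point.

In all three families, $T$ is $2$-transitive on points and has at most two orbits on ordered triples of distinct points. By Lemma 9 we may take $\delta=1/4$. Then (6) gives $\sigma(G)\gg p^3$, except when $(T,k)=(\mathrm{PSL}_2(p),1)$.

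So, apart from this exception, the four families also give at most $x^{1/3+o(1)}$ pairs. This proves the second assertion of Theorem B.

### The asymptotic formula

Solvable groups give exactly the values $q+1$, with $q$ a prime power. The number of these up to $x$ is $\pi(x)+\pi(\sqrt x)+O(x^{1/3})$.

By (F7), the groups $\mathrm{PSL}_2(p)$ and $\mathrm{PGL}_2(p)$ give $\pi(\sqrt{2x})+O(1)$ values up to $x$. For $p\ge11$ these differ from the solvable values, since $p(p+1)/2$ is not a prime power. All other $\sigma$-elementary groups contribute $O_\varepsilon(x^{1/3+\varepsilon})$ values. ∎

## 7. Proof of Corollary C

The integers $132$, $138$ and $140$ have the form $p+1$. By [GKS, §§6 and 8], the integers $136$, $137$ and $141$ are the covering numbers of $\mathrm{PSL}_2(16)$, $\mathrm{Alt}(6)\wr C_2$ and $\mathrm{PSL}_3(4)$.

Suppose that one of the other eight integers equals $\sigma(G)$ for a $\sigma$-elementary group $G$. By (F2), $G$ is nonsolvable. By Theorem A and (1), it is primitive and monolithic, with least primitive degree $n\le143$.

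For $n\le129$, the values and bounds in [GKS, §§6 and 8] and [M2] exclude every group except one extension $\mathrm{PSL}_3(4).2$. Epstein [E] showed that this group has covering number at least $144$.

For $130\le n\le143$, the tables of primitive groups [DM, Appendix B] leave the following socles: $\mathrm{Alt}(n)$, $\mathrm{PSL}_2(p)$ with $p\in\{131,137,139\}$, $\mathrm{PSL}_3(11)$, and $\mathrm{PSL}_4(3)$ with $n=130$. The first two families are excluded by [M2] and (F7).

If the socle is $\mathrm{PSL}_3(11)$, then $G=\mathrm{PSL}_3(11)$. By Lemma 9, at least a quarter of its elements lie in no parabolic subgroup. All its other maximal subgroups have index greater than $4\cdot143$ [BHR]. So $\sigma(G)>143$.

In the last case, the core-free maximal subgroups are the stabilisers of the $130$ lines of $\mathrm{PG}(3,3)$, together with subgroups of index at least $520$ [At]. For the action on lines, every coset of the socle has $t_2=2$.

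The group $\mathrm{PGL}_4(3)$ has $1$, $3$, $3$ and $3$ orbits on ordered triples of distinct lines with $0$, $1$, $2$ and $3$ intersecting pairs, respectively. Hence $t_3\le20$, and Lemma 9 gives $\delta\ge1/6$.

Suppose $\mathcal C_N$ consists of $a$ line stabilisers and $b$ other subgroups. It covers a coset of the socle, so $a/130+b/520\ge1$ and $b/520\ge1/6$. Thus $a+b\ge130+\frac34b>143$, a contradiction. ∎
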